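\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\begin{document}

\title{The Curvature Frontier for Computing Lindahl Equilibria and the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lindahl equilibrium divides a public budget so that no group of voters can do better with its own share. Fain, Goel, and Munagala showed how to compute one when utilities are separable, have a common shape for each project, and have \emph{curvature} (relative risk aversion) at most $1$. We drop the first two assumptions and find the exact limit for the third. For concave utilities of curvature at most $4$ along rays, an $\eps$-approximate equilibrium can be computed in time polynomial in $\log(1/\eps)$. Under any larger bound, it is PPAD-hard to approximate either the equilibrium or the core. For separable utilities with voter-specific shapes and curvature in $[a,b]$, we classify every interval. There is an explicit function $\beta$ such that the problem has a fully polynomial approximation scheme if $b\le\beta(a)$, and is PPAD-hard otherwise. It satisfies $\beta(0)=4$, and it is infinite exactly when $a\ge 1/2$.
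\end{abstract}

\section{Introduction}

Participatory budgeting lets the residents of a city decide how to divide money among public projects. A funded project serves many residents at once, so fairness is naturally a guarantee to groups. Fain, Goel, and Munagala~\cite{FGM} proposed the core as this guarantee. Their main theorem finds a core allocation by computing a Lindahl equilibrium, provided that utilities do not flatten out too quickly. They asked what happens without this assumption. We determine exactly how quickly utilities may flatten before the problem becomes hard.

\paragraph{Model of Fairness:}
There are $n$ agents, $k$ items, and a budget $B$. An allocation is a vector $x\in\mathbb{R}^k_{\ge0}$ with $\|x\|_1\le B$. The utility $U_i$ of agent $i$ is concave and non-decreasing. On the positive orthant it is continuously differentiable with non-zero gradient.

\begin{definition}
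Suppose all $U_i\ge0$, and let $\alpha\ge1$. An allocation $x$ is in the \textbf{$\alpha$-core} if there is no non-empty set $S$ of agents and $y\ge0$ with $\|y\|_1\le |S|B/n$ such that $U_i(y)>\alpha U_i(x)$ for all $i\in S$.
\end{definition}

\subsection{Utility Functions}

\begin{definition}
Let $0\le a\le b\le\infty$ with $a$ finite. A $C^1$ function $f$ on $(0,\infty)$ with $f'>0$ has \textbf{curvature in $[a,b]$} if $t^af'(t)$ is non-increasing and $t^bf'(t)$ is non-decreasing. The second condition is void when $b=\infty$.
\end{definition}

For $C^2$ functions this says $a\le -tf''(t)/f'(t)\le b$. We study two families of utilities.

\paragraph{Separable Functions:} The class $\Sep[a,b]$ consists of the utilities $U_i(x)=\sum_j f_{ij}(x_j)$ in which every non-zero $f_{ij}$ has curvature in $[a,b]$. Agent $i$ \emph{values} item $j$ if $f_{ij}\neq0$.

\paragraph{Non-separable Functions:} The class $\Rad[b]$ consists of the concave utilities $U$ such that $t\mapsto U(tx)$ has curvature in $[0,b]$ for every $x>0$. It contains $\Sep[0,b]$ and the differentiable concave utilities that are homogeneous of degree one. It is closed under sums.

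\medskip
The main theorem of~\cite{FGM} treats $f_{ij}=u_{ij}f_j$ with $tf_j'(t)$ increasing. These \emph{scalar separable, non-satiating} utilities form a subclass of $\Sep[0,1]$. By contrast, $\Sep[0,4]$ lets each agent choose her own shape for each item, including bounded shapes such as $t/(s_{ij}+t)$.

\subsection{Computing Core Solutions via the Lindahl Equilibrium}
\label{sec:model}

For $x>0$ define personal prices, total prices, and total spending by
\[
p_i(x)=\frac Bn\,\frac{\nabla U_i(x)}{x\cdot\nabla U_i(x)},\qquad P_j(x)=\sum_i p_{ij}(x),\qquad S_j(x)=x_jP_j(x).
\]
At prices $p_i(x)$, the bundle $x$ costs $B/n$ and is optimal for agent $i$. In particular $\sum_jS_j(x)=B$. As shown in~\cite{FGM}, a positive $x$ is a Lindahl equilibrium exactly when every $P_j(x)=1$. Equilibria can be irrational~\cite{KP}, so we approximate this condition.

\begin{definition}
For $\eps\in(0,1]$, an allocation $x>0$ is an \textbf{$\eps$-equilibrium} if $P_j(x)\le1+\eps$ for all $j$.
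\end{definition}

The one-sided bound suffices. Let $Z(x)=\sum_j(S_j(x)-x_j)_+$. Every allocation $x>0$ satisfies
\begin{equation}\label{eq:Z}
\sum_j|S_j(x)-x_j|\le 2Z(x),
\end{equation}
and an $\eps$-equilibrium has $Z(x)\le\eps B$. Further, if all members of $S$ strictly prefer $y$ to an $\eps$-equilibrium $x$, then $(1+\eps)\|y\|_1\ge\sum_{i\in S}p_i(x)\cdot y>|S|B/n$. For non-negative utilities, concavity therefore puts $x$ in the $(1+\eps)$-core.

In the algorithms we rescale so that $B=1$, and we set
\[
\gamma_0=\eps/(8k),\qquad \theta=1-\eps/4,\qquad Q=[\gamma_0/2,4]^k .
\]
We assume that derivatives of utilities can be evaluated efficiently to any precision. We are also given a number $L$, which plays the role of input length. On $Q$, the maps $\nabla U_i$ and $1/(x\cdot\nabla U_i)$ are bounded by $e^L$ and are $e^L$-Lipschitz. In the separable case, each non-zero $f'_{ij}$ is at least $e^{-L}$ there. ``Polynomial'' always includes dependence on $n$, $k$, and $L$. We describe the algorithms in exact arithmetic. Each analysis has slack at least $2^{-\mathrm{poly}}$, so polynomially many bits suffice.

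\subsection{Our Results}

\begin{theorem}\label{thm:rad}
For utilities in $\Rad[4]$, an $\eps$-equilibrium can be computed in time polynomial in $\log(1/\eps)$. For every $b>4$ and non-negative utilities in $\Rad[b]$, it is PPAD-hard to find an $\eps$-equilibrium, or even an allocation in the $(1+\eps)$-core, with $\eps$ inverse polynomial.
\end{theorem}

For separable utilities, a lower bound on curvature makes room for a much larger upper bound. Write $t\sg{m}=\mathrm{sign}(t)|t|^m$. For $\kappa>0$ and $m\ge1$, let
\[
h_{\kappa,m}(g)=\kappa g\sg{m}+\frac{g}{g-1}\qquad(g\ne1),
\]
and define the \emph{frontier}
\[
\beta(a)=\sup\Big\{\inf_{g>1}h_{\kappa,m}(g)\;:\;\kappa>0,\ m\ge1,\ \sup_{g<1}h_{\kappa,m}(g)\le a\Big\}.
\]
We will see that $\beta(0)=4$, and that $\beta(a)=\infty$ exactly when $a\ge1/2$. The frontier rises steeply. For instance, numerical evaluation at $(\kappa,m)=(4.2,2)$ and $(7.1,3)$ gives $\beta(0.06)>11$ and $\beta(0.12)>18$.

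\begin{theorem}\label{thm:sep}
Fix an interval $[a,b]$, and consider utilities in $\Sep[a,b]$.
\begin{enumerate}
\item If $b\le\beta(a)$, an $\eps$-equilibrium can be computed in time polynomial in $1/\eps$. The time is polynomial in $\log(1/\eps)$ if $a=0$ or $b<\beta(a)$. If $a>0$ and $b<\beta(a)$, then $O(k\log(k/\eps))$ iterations suffice, each with $O(nk)$ operations.
\item If $b>\beta(a)$, finding an $\eps$-equilibrium is PPAD-hard with $\eps$ inverse polynomial.
\end{enumerate}
\end{theorem}

For example, the problem is tractable whenever every $f_{ij}$ is at least as curved as $\sqrt t$. The hardness results are unconditional. Under the form of the PCP-for-PPAD conjecture stated in Section~\ref{sec:reduction}, they hold for a constant $\eps$ as well.

\subsection{Related Work}

Foley~\cite{Foley} proved that Lindahl equilibria exist and lie in the core. Since~\cite{FGM}, Kroer and Peters~\cite{KP} have given a convex program for linear utilities with funding caps. It also yields approximate core allocations for separable piecewise-linear concave utilities. Tao and Zheng~\cite{TZ} developed a duality with Fisher markets. They obtained convex programs for homogeneous utilities, and convergent dynamics for gross substitutes and for total complements. Tao, Xing, and Zheng~\cite{TXZ} added production costs. Separable utilities of curvature at most $1$ are gross substitutes. Our classes allow curvature on both sides of $1$, even within one agent.

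For general monotone concave utilities, Pyne and Verma~\cite{PV} compute an $\frac{e}{e-1}$-core, improving the factor $2$ of~\cite{MSWW}. They also prove constant-factor hardness under the PCP-for-PPAD conjecture. Their hard utilities are non-separable and piecewise linear, so they have kinks. Theorem~\ref{thm:rad} gives hardness under every curvature bound above $4$, and shows that no smaller bound is hard.

The constant $4$ comes from the condition of Mitjuschin and Polterovich~\cite{MP} for the law of demand; see also Quah~\cite{Quah}. Lemma~\ref{lem:MP} is a first-order version of their result. Solving monotone markets by cutting planes is also known for private goods~\cite{CPV}. So the algorithmic half of Theorem~\ref{thm:rad} adapts classical tools, while its sharpness and the frontier $\beta$ are, to our knowledge, new. The idea of turning a small unstable market into a hardness gadget is due to Chen, Paparas, and Yannakakis~\cite{CPY}. Hajiaghayi and Mahdavi~\cite{HM} use amplification to obtain curvature thresholds for Cournot games. Our passage from equilibria to the core adapts the replica argument of Debreu and Scarf~\cite{DS}.

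\subsection{Roadmap}
Section~\ref{sec:rad} gives the algorithm for $\Rad[4]$. Section~\ref{sec:sep} gives the algorithms for separable utilities. Section~\ref{sec:hard} proves the matching hardness results.

\section{Non-Separable Utilities: Monotonicity and Computation}
\label{sec:rad}

\subsection{Monotonicity of Prices}

\begin{lemma}\label{lem:MP}
If $U_i\in\Rad[4]$, then $(p_i(x)-p_i(y))\cdot(x-y)\le0$ for all $x,y>0$.
\end{lemma}
\begin{proof}
Write $U=U_i$ and put
\[
A=x\cdot\nabla U(x),\quad C=y\cdot\nabla U(y),\quad \alpha=\frac{y\cdot\nabla U(x)}{A},\quad \alpha'=\frac{x\cdot\nabla U(y)}{C}.
\]
The claim is that $\alpha+\alpha'\ge2$. Integrating the curvature bound along the two rays gives, for all $s,t>0$,
\[
U(tx)-U(x)\ge A(1-t^{-3})/3,\qquad U(sy)-U(y)\ge C(1-s^{-3})/3 .
\]
Concavity gives $U(sy)-U(x)\le A(s\alpha-1)$ and $U(tx)-U(y)\le C(t\alpha'-1)$. Take $M=(A+C)/2$, $s=M/A$, and $t=M/C$. Combining the four inequalities,
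\[
M(\alpha+\alpha')\ge\frac{8M}{3}-\frac{AC(A^2+C^2)}{3M^3}\ge 2M .
\]
The last step uses $16M^4-8AC(A^2+C^2)=(A-C)^4\ge0$.
\end{proof}

\subsection{Efficient Computation}

To stay away from the boundary, we give every item a small subsidy. Define
\[
G_j(x)=1-\frac{\gamma_0+\theta S_j(x)}{x_j}=1-\theta P_j(x)-\frac{\gamma_0}{x_j}.
\]

\begin{lemma}\label{lem:stop}
If $x>0$ and $\|G(x)\|_\infty\le\eps/8$, then $x$ is an $\eps$-equilibrium.
\end{lemma}
\begin{proof}
We have $P_j\le(1+\eps/8)/\theta\le1+\eps$. Also $\|x\|_1-\theta-k\gamma_0=\sum_jx_jG_j\le\frac\eps8\|x\|_1$. Since $\theta+k\gamma_0=1-\eps/8$, this gives $\|x\|_1\le1$.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:rad}]
The map $x\mapsto(\gamma_0+\theta S_j(x))_j$ sends $[\gamma_0,2]^k$ to itself. By Brouwer's theorem, $G$ has a zero $x^*$ in this box. For $x\in Q$, Lemma~\ref{lem:MP} gives
\[
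G(x)\cdot(x-x^*)\ge\gamma_0\sum_j\frac{(x_j-x_j^*)^2}{x_jx_j^*}\ge\frac{\gamma_0}{8}\|x-x^*\|_2^2 .
\]
Let $\Lambda\ge1$ bound both $\|G\|_2$ and the Lipschitz constant of $G$ on $Q$. We can take $\log\Lambda$ polynomial in $L$ and $\log(k/\eps)$. Let $\delta=\eps/16$, and let $K\subset Q$ be the ball of radius $\gamma_0\delta^2/(16\Lambda^3)$ around $x^*$.

If $x\in Q$ and $\|G(x)\|_\infty>\delta$, then $\|x-x^*\|_2\ge\delta/\Lambda$. Hence $G(x)\cdot(x-y)\ge\gamma_0\delta^2/(16\Lambda^2)$ for all $y\in K$. Run the ellipsoid method~\cite{GLS}, cutting with a facet of $Q$ when the center $x$ is outside $Q$, and with $G(x)$ otherwise. Until it reaches a center in $Q$ with $\|G(x)\|_\infty\le\delta$, every ellipsoid contains $K$. By the volume bound, it reaches such a center after polynomially many steps. Lemma~\ref{lem:stop} completes the proof.
\end{proof}

\section{Separable Utilities: The Frontier and Computation}
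\label{sec:sep}

Above curvature $4$, prices need not be monotone. We replace monotonicity, which is an $\ell_2$ property, by a local property in a weighted $\ell_\nu$ norm with $1<\nu\le2$.

\subsection{The Frontier}

For finite $b$, say that $(\kappa,m)$ \emph{fits} $[a,b]$ if $h_{\kappa,m}\le a$ on $g<1$ and $h_{\kappa,m}\ge b$ on $g>1$. Explicitly, this means
\begin{align}
\kappa g^m&\le a+g/(1-g) &&(0<g<1),\tag{F1}\\
\kappa g^m&\ge g/(1+g)-a &&(g>0),\tag{F2}\\
\kappa g^m&\ge b-g/(g-1) &&(g>1).\tag{F3}
\end{align}
The fit is \emph{strict} if $\sup_{g<1}h_{\kappa,m}<a$ and $\inf_{g>1}h_{\kappa,m}>b$.

\begin{lemma}\label{lem:beta}
The function $\beta$ is non-decreasing, $\beta(0)=4$, and $\beta(a)=\infty$ if and only if $a\ge1/2$. For finite $b\le\beta(a)$, some pair fits $[a,b]$. If $a>0$ and $b<\beta(a)$, some pair fits strictly.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $(1,1)$ fits $[0,4]$. If $a=0$, letting $g\to0$ in (F2) and (F1) forces $m=1$ and $\kappa\le1$. Then (F3) at $g=2$ gives $b\le4$.

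If $a\ge1/2$, every pair $(1,m)$ satisfies (F1) and (F2). Splitting at $g=1+m^{-1/2}$ shows that $\inf_{g>1}h_{1,m}\ge\sqrt m$. So $\beta(a)=\infty$.

If $a<1/2$, choose $0<g_0<g_1<1$ with $g_0/(1+g_0)>a$. Then (F2) bounds $\kappa g_0^m$ away from zero, and (F1) bounds $\kappa g_1^m$ from above. Hence the pairs satisfying (F1) and (F2) form a compact set. The function $(\kappa,m)\mapsto\inf_{g>1}h_{\kappa,m}$ is upper semicontinuous, so $\beta(a)$ is finite and attained.

Finally, let $a>0$ and let $(\kappa,m)$ fit $[a,b']$ with $b'>b$. For small $\lambda>0$, replace $\kappa g^m$ by $(\kappa g^m)^{1-\lambda}g^\lambda$, which has the same form. By the AM--GM inequality, (F1) now holds with $(1-\lambda)a$ in place of $a$. Condition (F2) becomes strict at every $g$, because $g>g/(1+g)-a$. Since $h(0)=0$ and $h(g)\to-\infty$ as $g\to-\infty$, we get $\sup_{g<1}h<a$. For (F3), note that $d^{1-\lambda}\to d$ uniformly for $d\in[0,b']$. So $\inf_{g>1}h>b$ when $\lambda$ is small.
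\end{proof}

\begin{lemma}\label{lem:key}
Let $(\kappa,m)$ fit $[a,b]$. Put $\nu=1+1/m$, $\phi(v)=v\sg{1/m}$, and $\psi(\tau)=(\tau/\kappa)\sg{1/m}$. There is $\mu_0\in[0,1]$, positive if the fit is strict, such that for all $r\in[a,b]$ and $v,\tau\in\mathbb{R}$,
\[
\phi(v)(v-w)+\psi(\tau)w\ge\mu_0|v|^\nu,\qquad\text{where } w=(1-r)v+\tau .
\]
\end{lemma}
\begin{proof}
The case $v=0$ is clear. Scaling $(v,\tau)$ by a real $\lambda$ multiplies both sides by $|\lambda|^\nu$, so assume $v=1$. With $g=\psi(\tau)$, the left side is
\[
1+(g-1)\big(1-r+\kappa g\sg m\big).
\]
This equals $1$ at $g=1$, and equals $(g-1)(h_{\kappa,m}(g)-r)\ge0$ elsewhere. It is continuous, and it tends to infinity with $|g|$, uniformly in $r$. Under a strict fit it is positive everywhere, so its minimum is positive.
\end{proof}

\subsection{Efficient Computation with Bounded Curvature}

Let $b\le\beta(a)$ be finite. Fix a pair that fits $[a,b]$, strictly if possible. In this subsection, the constants $c$ and $C$ depend only on $a$ and $b$. Write $x_j=e^{u_j}$. For a subsidy $\gamma\ge\gamma_0$, define
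\[
\pi_{ij}=\frac{x_jf'_{ij}(x_j)}{\sum_lx_lf'_{il}(x_l)},\qquad c_{ij}=\frac\theta n\pi_{ij},\qquad T_j=\gamma+\sum_ic_{ij},\qquad F_j=u_j-\log T_j .
\]
We measure vectors in a norm that depends on the current $(u,\gamma)$:
\[
\|v\|=\Big(\sum_j\frac{T_j}{\gamma}|v_j|^\nu\Big)^{1/\nu}\ge\|v\|_\infty .
\]
Let $\mu=\max(\mu_0,\gamma_0/2)$. The algorithm alternates the step $u\leftarrow u-\eta F$ with small decreases of $\gamma$, in the manner of an interior point method.

\begin{lemma}\label{lem:step}
Let $\eta=c\mu^m$ and $\rho=c\mu$ for a small enough constant $c$. If $\|F\|\le\rho$, the step $u\leftarrow u-\eta F$ multiplies $\|F\|$ by at most $1-\eta\mu/4$. Each norm is taken at its own point.
\end{lemma}
\begin{proof}
The step $v=-\eta F$ multiplies each $x_jf'_{ij}(x_j)$ by $e^{(1-r_{ij})v_j}$ for some $r_{ij}\in[a,b]$. Freeze these numbers, and define a linear map $J$ by
\[
\tau_i=-\sum_l\pi_{il}(1-r_{il})v_l,\qquad w_{ij}=(1-r_{ij})v_j+\tau_i,\qquad (Jv)_j=v_j-\frac1{T_j}\sum_ic_{ij}w_{ij}.
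\]
Note that $\sum_jc_{ij}w_{ij}=0$ for each $i$. By Lemma~\ref{lem:key}, for every vector $v$,
\begin{align}
\sum_jT_j\phi(v_j)(Jv)_j&=\gamma\sum_j|v_j|^\nu+\sum_{i,j}c_{ij}\big[\phi(v_j)(v_j-w_{ij})+\psi(\tau_i)w_{ij}\big]\notag\\
&\ge\sum_j\big(\gamma+\mu_0(T_j-\gamma)\big)|v_j|^\nu\ \ge\ \mu\sum_jT_j|v_j|^\nu.\label{eq:acc}
\end{align}
The last step uses $\gamma/T_j\ge\gamma/(1+\gamma)\ge\gamma_0/2$.

Next we bound the linearization error. Put
\[
d_j=\sum_i\frac{c_{ij}}{T_j}\Big(|v_j|+\sum_l\pi_{il}|v_l|\Big).
\]
Jensen's inequality gives $\|d\|\le2\|v\|$, and hence $\|Jv\|\le C\|v\|$. For $t\in[0,1]$, consider the interpolation
\[
c_{ij}(t)=c_{ij}\,e^{t(1-r_{ij})v_j}\Big/\sum_l\pi_{il}e^{t(1-r_{il})v_l},
\]
which agrees with the true spending at both ends. For $\|v\|_\infty\le1$, the first derivative of $\log c_{ij}(t)$ is $O(|v_j|+\sum_l\pi_{il}|v_l|)$. The second derivative is minus a variance, of order $\sum_l\pi_{il}v_l^2$. So the second derivative of $\log T_j$ is $O(\|v\|_\infty d_j)$, and
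\[
\|F(u+v)-F(u)-Jv\|\le C\|v\|^2 .
\]
Moreover, each weight $T_j$ changes by a factor of at most $e^{C\|v\|}$.

The function $\phi$ is H\"older continuous with exponent $\nu-1$ and constant $2$. Therefore $|y+z|^\nu\le|y|^\nu+\nu\phi(y)z+2|z|^\nu$ for all real $y,z$. Together with~\eqref{eq:acc}, this gives
\[
\|F-\eta JF\|^\nu\le\big(1-\nu\eta\mu+2(C\eta)^\nu\big)\|F\|^\nu\le(1-\eta\mu)\|F\|^\nu
\]
for small $c$, since $\eta^{\nu-1}=c^{1/m}\mu$. The new residual, in the new norm, is thus at most
\[
e^{C\eta\|F\|}\big(1-\eta\mu/2+C\eta^2\|F\|\big)\|F\|\le(1-\eta\mu/4)\|F\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(1) for finite $b$]
The case $a=0$ follows from Theorem~\ref{thm:rad}. Otherwise start with $\gamma=2/\rho$ and all $x_j=\gamma$. Then $T_j/\gamma\le2$ and $\|F\|_1\le1/\gamma$, so $\|F\|\le\rho$.

Suppose we replace $\gamma$ by $\gamma'=e^{-\delta}\gamma$ with $\delta\le1$, obtaining new values $T_j'$. Each weight $T_j/\gamma$ grows by a factor of at most $e^\delta$. Each $F_j$ changes by at most $3\delta\gamma'/T_j'$. As $\gamma'\le T'_j$, the new residual is at most $e^\delta\|F\|+3\delta k^{1/\nu}$. Take $\delta=\eta\mu\rho/(40k^{1/\nu})$. Then one step of Lemma~\ref{lem:step}, followed by one decrease of $\gamma$ by at most this amount, preserves $\|F\|\le\rho$.

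Continue until $\gamma=\gamma_0$. Then keep $\gamma$ fixed and take further steps until $\|F\|\le\eps/16$. Now $|G_j|=|1-e^{-F_j}|\le\eps/8$, so Lemma~\ref{lem:stop} applies. The total number of iterations is
\[
O\big(k^{1/\nu}\mu^{-(m+2)}\log(k/\eps)\big).
\]
If $b<\beta(a)$, then $\mu$ is at least a positive constant, by Lemmas~\ref{lem:beta} and~\ref{lem:key}. In every case $\mu\ge\eps/(16k)$.
\end{proof}

\subsection{Efficient Computation with Unbounded Curvature}

The remaining case is $a\ge1/2$ and $b=\infty$. Prices may now be very steep, so we adjust one multiplier per agent and solve for the allocation.

\begin{proof}[Proof of Theorem~\ref{thm:sep}(1) for $b=\infty$]
Here $\sqrt t\,f'_{ij}(t)$ is non-increasing. For $y\in\mathbb{R}^n$, let $x_j\ge\gamma_0$ be the unique solution of
\[
\sum_ie^{y_i}f'_{ij}(x_j)+\gamma_0/x_j=1,
\]
found by bisection. Put $c_{ij}=e^{y_i}x_jf'_{ij}(x_j)$ and $E_i=\sum_jc_{ij}$. Note that $x_j=\gamma_0+\sum_ic_{ij}$.

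Suppose we raise one coordinate $y_i$ by $\delta$. Each $x_j$ moves to some $x_j'\in[x_j,e^{2\delta}x_j]$, and $c_{ij}$ grows by a factor of at most $e^{2\delta}$. For $l\ne i$, the quantity $c_{lj}$ grows by a factor of at most $\sqrt{x_j'/x_j}$. Hence $\sum_{l\ne i}(\Delta c_{lj})_+\le\Delta x_j/2$, and
\[
\sum_{l\ne i}|\Delta c_{lj}|\le\Delta x_j-\sum_{l\ne i}\Delta c_{lj}=\Delta c_{ij}.
\]
Summing over $j$ gives $\sum_{l\ne i}|\Delta E_l|\le\Delta E_i$. Lowering $y_i$ is the same move in reverse.

Set $Y=L+\log(16n)$, $\eps'=\eps/(32n)$, $\sigma=\eps'/(Y+1)$, and $\delta=\eps'/20$. Let $R_i=E_i-\theta/n+\sigma y_i$. Start with all $y_i=-Y$, where $x_j\le2\gamma_0$ and $\|R\|_1\le2$. While some $|R_i|>\eps'$, move $y_i$ by $\delta$ against the sign of $R_i$.

We maintain $\|R\|_1\le2$ and $\|y\|_\infty\le Y+1$, which imply $\|x\|_1\le4$. The equation for an item valued by $i$ then forces $y_i\le L$. If $y_i\le-Y$, then $E_i\le1/(4n)$, so $R_i<0$ and $y_i$ is not lowered. This preserves the bound on $y$. A move changes $R_i$ by at most $4(e^{2\delta}-1)+\sigma\delta<\eps'$, so $R_i$ keeps its sign. Thus $|R_i|$ falls by $|\Delta E_i|+\sigma\delta$, while the other $|R_l|$ rise by at most $|\Delta E_i|$ in total. So $\|R\|_1$ falls by at least $\sigma\delta$, and there are $O(n^2Y/\eps^2)$ moves.

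At the end, $|nE_i-\theta|\le\eps/16$ for all $i$. Hence $\|x\|_1=k\gamma_0+\sum_iE_i\le1$. Since $p_{ij}=c_{ij}/(nE_ix_j)$, we also get $P_j\le1/(\theta-\eps/16)\le1+\eps$.
\end{proof}

\section{Beyond the Frontier: Hardness}
\label{sec:hard}

Fix $b>\beta(a)$. By Lemma~\ref{lem:beta}, we have $a<1/2$ and $b>4$, and we may assume that $b$ is finite. We show that the absence of a fitting pair produces a small economy that amplifies perturbations by an arbitrarily large factor.

\subsection{An Amplifier}

A \emph{network} is a finite set of items and agents in which each agent is incident to two items. Each incidence has a weight $c_{ij}>0$ and a slope $s_{ij}\in[1-b,1-a]$. Each item has a weight $\gamma_j>0$. Put $B_i=\sum_jc_{ij}$ and $\hat x_j=\gamma_j+\sum_ic_{ij}$. Define the matrix $J(s)$ by
\[
(J(s)v)_j=\hat x_jv_j-\sum_ic_{ij}w_{ij},\qquad w_{ij}=s_{ij}v_j-\frac1{B_i}\sum_lc_{il}s_{il}v_l .
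\]

\begin{lemma}\label{lem:sing}
There is a network for which $J(s)$ is singular.
\end{lemma}
\begin{proof}
Consider triples $(r,g,\tau)$ with $\tau=r-g/(g-1)$ and $g\tau>0$. Call a triple \emph{forward} if $r=a$ and $0<g<1$. Call it \emph{backward} if $r=b$ and $g>1$, or if $r=a$ and $g<0$. Let $E$ be the set of points $(\log|\tau|,\log|g|)$ of backward triples, and let
\[
D=\big\{(X,Y):\ e^X>a,\ \ Y<\log(e^X-a)-\log(e^X+1-a)\big\}.
\]
The set $D$ is open and convex. Its upper boundary consists of the points $(\log\tau,\log g)$ of forward triples.

We claim that the convex hull of $E$ meets $D$. Otherwise there are $(\alpha,\alpha')\ne0$ and $c$ such that $\alpha'Y-\alpha X\le c$ on $D$ and $\alpha'Y-\alpha X\ge c$ on $E$. We can increase $X$ or decrease $Y$ without leaving $D$, so $\alpha,\alpha'\ge0$. We have $\alpha\neq0$, since $\sup_DY=0$ while $E$ has a point with $Y<0$ (as $a<1/2$). We have $\alpha'\ne0$, since $E$ has a point with $e^X>a$ (as $b>4$). Normalize $\alpha=1$, and put $m=\alpha'$ and $\kappa=e^{-c}$. Then forward triples have $\tau\ge\kappa g^m$, and backward triples have $|\tau|\le\kappa|g|^m$. These are exactly (F1)--(F3). If $m\ge1$, this contradicts $b>\beta(a)$. If $m<1$, then (F3) at $g=2$ gives $\kappa>1$. So $(\kappa,1)$ also satisfies (F1)--(F3), and we have the same contradiction.

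Since $D$ is open, some rational convex combination of points of $E$ lies in $D$. This gives backward triples $(r_j,g_j,\tau_j)$ for $j=1,\dots,N$ and a forward triple $(a,g,\tau)$ with
\[
\prod_j\tau_j=\tau^N,\qquad\prod_j|g_j|<g^N .
\]
Here we list each backward triple an even number of times, which fixes the sign.

Take $N$ items and $N$ agents, indexed cyclically. Agent $j$ has slope $1-a$ on item $j$ and slope $1-r_j$ on item $j+1$. The numbers $q_j=g_j\tau_j/(g\tau)$ are positive and have product less than $1$. So there are $y_j>0$ with $y_{j+1}>q_jy_j$ for all $j$. Define the positive weights
\[
c_{jj}=y_j\frac{1-g}{g},\qquad c_{j,j+1}=q_jy_j\frac{g_j-1}{g_j},\qquad\gamma_{j+1}=y_{j+1}-q_jy_j .
\]
Let $v_1=1$ and $v_{j+1}=\tau v_j/\tau_j$, which is consistent around the cycle. Adding the same number $\tau v_j=\tau_jv_{j+1}$ to $(1-a)v_j$ and to $(1-r_j)v_{j+1}$ gives $v_j/(1-g)$ and $v_{j+1}/(1-g_j)$. The weighted sum of these two values is
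\[
y_jv_j/g-q_jy_jv_{j+1}/g_j=0,
\]
so they equal $w_{jj}$ and $w_{j,j+1}$. Therefore
\[
\sum_ic_{i,j+1}(w_{i,j+1}-v_{j+1})=(y_{j+1}-q_jy_j)v_{j+1}=\gamma_{j+1}v_{j+1},
\]
which says that $J(s)v=0$.
\end{proof}

\begin{lemma}\label{lem:amp}
For every integer $\Delta\ge1$, there are a network with rational data, two items $\mathrm{in}$ and $\mathrm{out}$ (possibly equal), and a rational $d>0$ such that:
\begin{enumerate}
\item $J(s')$ is non-singular whenever each $s'_{ij}$ lies between $0$ and $s_{ij}$;
\item $H=(J(s)^{-1})_{\mathrm{out},\mathrm{in}}$ satisfies $|H|d>32$;
\item $\gamma_j>(2\Delta+3)d$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the network of Lemma~\ref{lem:sing}, with slopes $s^*$, and fix $d$ satisfying (3). Let $K_\lambda$ be the box of slope vectors lying coordinatewise between $0$ and $\lambda s^*$. Since $J(0)$ is non-singular, there is a least $\lambda^*\in(0,1]$ for which $K_{\lambda^*}$ contains a vector $s^\circ$ with $J(s^\circ)$ singular. For $\lambda<1$, the slopes $s=\lambda s^\circ$ satisfy (1) and lie in the interior of $[1-b,1-a]$. As $\lambda\to1$, the norm of $J(s)^{-1}$ tends to infinity, so some entry satisfies (2). All the conditions are open, so the data can be made rational.
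\end{proof}

\subsection{Hardness of the Lindahl Equilibrium}
\label{sec:reduction}

An instance of \textsc{Pure-Circuit} has a set $V$ of nodes, each the output of exactly one gate. We must assign values in $\{0,1,\bot\}$ to the nodes so that all gates are satisfied.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and must be $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}
This problem is PPAD-complete~\cite{DFHM}. We may assume that each node is an input of at most $\Delta$ gates, for a constant $\Delta$, by distributing its value through a tree of PURIFY gates.

Our constant-$\eps$ statements assume more: for some $\Delta$ and $\delta_0>0$, it is PPAD-hard to satisfy all but a $\delta_0$ fraction of the gates. This is the bounded fan-out \textsc{Pure-Circuit} form of the PCP-for-PPAD conjecture~\cite{BPR,DFHM26}. A proof of the conjecture has been announced~\cite{OAI}; we use it only as a hypothesis.

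We represent node $\omega$ by a number $y_\omega\in[-1,1]$. We read $y_\omega=1$ as $1$, $y_\omega=-1$ as $0$, and anything else as $\bot$. For the output of a NOR gate with inputs $\omega',\omega''$, let $A_\omega=-1-y_{\omega'}-y_{\omega''}$. For the two outputs of a PURIFY gate with input $\omega'$, let $A_\omega$ be $y_{\omega'}+\frac12$ and $y_{\omega'}-\frac12$. A gate is satisfied if each of its outputs obeys
\begin{equation}\label{eq:gate}
A_\omega\ge\tfrac12\ \Rightarrow\ y_\omega=1,\qquad A_\omega\le-\tfrac12\ \Rightarrow\ y_\omega=-1 .
\end{equation}

\paragraph{The Construction:}
Fix the network of Lemma~\ref{lem:amp}, and small rational constants $\zeta\ll\xi$ to be chosen below. Let $[t]_\xi$ denote $t$ clipped to $[-\xi,\xi]$. Each node $\omega$ gets a copy of the network's items and one \emph{spare} item. For a network item $j$, write $v_j=\log(x_j/\hat x_j)$. The value of node $\omega$ is $y_\omega=[v_{\mathrm{out}(\omega)}]_\zeta/\zeta$.

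We specify each $f_{ij}$ by $f_{ij}(0)=0$ and the function $z_{ij}(t)=tf'_{ij}(t)$. An agent divides her spending among items in proportion to $z_{ij}(x_j)$. For now, we allow unequal budgets.
\begin{itemize}
\item \emph{Network agents.} Agent $i$ of each copy has budget $B_i$ and $z_{ij}=c_{ij}\exp(s_{ij}[v_j]_\xi)$.
\item \emph{Wires.} Suppose $y_{\omega'}$ has coefficient $\sigma=\pm1$ in $\mathrm{sign}(H)A_\omega$. We add two agents of budget $d$. The first has $z=1$ on $\mathrm{in}(\omega)$ and $z=\exp(-\sigma\zeta y_{\omega'}/2)$ on $\mathrm{out}(\omega')$. The second has $z=1$ on the spare item of $\omega$ and $z=\exp(\sigma\zeta y_{\omega'}/2)$ on $\mathrm{out}(\omega')$. Together they spend exactly $d$ on $\mathrm{out}(\omega')$. The first spends $d/2+\sigma d\zeta y_{\omega'}/8+O(\zeta^2)$ on $\mathrm{in}(\omega)$.
\item \emph{Single-minded agents.} Each item $j$ has an agent with utility $\sqrt{x_j}$. For a spare item, her budget is $d$. For a network item, it is $\gamma_j$, less $d$ for each wire leaving $j$ and $d/2$ for each wire entering $j$. At $\mathrm{in}(\omega)$ we add $d\zeta/8$ times the constant term of $\mathrm{sign}(H)A_\omega$. By Lemma~\ref{lem:amp}(3), every such budget is at least $d$.
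\end{itemize}
Finally we adjust the tails. Choose constants $t_0\le d/2$ and $t_1$ such that $[t_0,t_1]$ contains all the intervals $[\hat x_je^{-\xi},\hat x_je^{\xi}]$. We also require $t_1-d$ to exceed the total budget of the agents valuing any one item. For network and wire agents, multiply $z_{ij}(t)$ by $\sqrt{t/t_0}$ when $t<t_0$, and by $\sqrt{t/t_1}$ when $t>t_1$.

Each $f_{ij}'$ is continuous and piecewise a power function. Its pieces have curvature $1-s_{ij}$, $\frac12$, $1$, or $\frac32$, and all of these lie in $[a,b]$. Both $f_{ij}(t)$ and $z_{ij}(t)$ are $\Theta(\sqrt t)$. The budgets come from a fixed finite set of rationals, so we can split each agent into $O(1)$ identical agents with one common budget. Call the resulting economy $\mathcal E$. It has $n=\Theta(|V|)$ agents, and each item is valued by $O(1)$ of them.

\begin{lemma}\label{lem:decode}
For suitable $\xi$ and $\zeta$, every allocation $x>0$ of $\mathcal E$ with $Z(x)\le\eps B$ satisfies~\eqref{eq:gate} at all but $O(\eps|V|)$ nodes.
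\end{lemma}
\begin{proof}
Call item $j$ \emph{balanced} if $|x_j-S_j(x)|\le\zeta^2$. By~\eqref{eq:Z}, only $O(\eps|V|)$ items are unbalanced, as $\zeta$ is a constant. We have $d\le S_j\le t_1-d$, so a balanced item has $x_j\in[t_0,t_1]$. Call $\omega$ \emph{good} if every agent who values a network item of $\omega$ values only balanced items. All but $O(\eps|V|)$ nodes are good.

Fix a good node $\omega$, so that the tails play no role for these agents. For the rest of the proof, the constants in $O(\cdot)$ do not depend on $\xi$ or $\zeta$. Put $I=\mathrm{sign}(H)\,d\zeta A_\omega/8$. Each network item $j$ of $\omega$ satisfies
\[
\hat x_je^{v_j}=\gamma_j+\sum_iB_i\frac{c_{ij}e^{s_{ij}[v_j]_\xi}}{\sum_lc_{il}e^{s_{il}[v_l]_\xi}}+I\cdot\mathbf 1_{j=\mathrm{in}}+O(\zeta^2).
\]
The right side is $\hat x_j+O(\xi)$, so $\|v\|_\infty=O(\xi)$. Write $s_{ij}[v_j]_\xi=s'_{ij}v_j$, with $s'_{ij}$ between $0$ and $s_{ij}$. Taylor expansion gives
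\[
J(s')v=I\,e_{\mathrm{in}}+O(\zeta^2+\|v\|_\infty^2).
\]
By Lemma~\ref{lem:amp}(1) and compactness, $J(s')^{-1}$ is uniformly bounded. Choosing $\xi$ small absorbs the quadratic term and gives $\|v\|_\infty=O(\zeta)$. Choosing $\zeta$ much smaller than $\xi$ then gives $\|v\|_\infty<\xi$, so we can take $s'=s$. Therefore
\[
v_{\mathrm{out}}=|H|\,d\zeta A_\omega/8+O(\zeta^2).
\]
If $|A_\omega|\ge\frac12$, this has the sign of $A_\omega$ and has magnitude at least $2\zeta-O(\zeta^2)\ge\zeta$. This proves~\eqref{eq:gate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(2)]
An $\eps$-equilibrium has $Z(x)\le\eps B$. Take $\eps=c/n$ for a small constant $c$. Then Lemma~\ref{lem:decode} leaves no gate violated. With a small constant $\eps$, it leaves at most a $\delta_0$ fraction violated.
\end{proof}

\subsection{Hardness of the Core}

A core allocation need not be near an equilibrium. We force it to be, on average, by replicating the items together with the agents.

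Rescale money so that each agent of $\mathcal E$ has budget $1$. Let $N_j$ be the set of agents who value $j$. For an integer $R$, the economy $\mathcal E^R$ has agents $(i,\ell)$ for $\ell\in[R]$, each with budget $1$. It has an item $(j,\pi)$ for every $j$ and every map $\pi:N_j\to[R]$. Agent $(i,\ell)$ has utility $U_i(x^{i\ell})$, where
\[
x^{i\ell}_j=\sum_{\pi:\,\pi(i)=\ell}x_{j\pi}\qquad\text{for each $j$ valued by $i$.}
\]
Since $x^{i\ell}$ is a non-negative linear function of $x$, these utilities lie in $\Rad[b]$. Since $|N_j|=O(1)$, the size of $\mathcal E^R$ is polynomial in $n$ and $R$. An allocation $x$ of $\mathcal E^R$ induces an allocation of $\mathcal E$ by $\bar x_j=\frac1R\sum_\pi x_{j\pi}$.

\begin{lemma}\label{lem:core}
For $\eps\in(0,1)$, there are $\delta=\Theta(\eps^2)$ and $R=O(\eps^{-4})$ such that every $x$ in the $(1+\delta)$-core of $\mathcal E^R$ has $\bar x>0$ and $Z(\bar x)\le\eps n$.
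\end{lemma}
\begin{proof}
If $\bar x_j=0$, a copy of a single-minded agent of $j$ has utility $0$ and blocks alone. So $\bar x>0$. Suppose that $Z(\bar x)>\eps n$. Let $W=\{j:S_j(\bar x)>\bar x_j\}$, and let $\sigma_i\in[0,1]$ be the amount agent $i$ spends on $W$ at $\bar x$. Then $\sum_i\sigma_i>\sum_{j\in W}\bar x_j+\eps n$.

Put $t=c\eps$ for a small constant $c$, and $M=\lceil2/(t\eps)\rceil$. Obtain $y$ from $\bar x$ by multiplying the coordinates in $W$ by $1+t$. Let $\lambda_i$ be $1+t(\sigma_i-\eps/2)$, rounded down to a multiple of $1/M$. Then $|\lambda_i-1|\le t$, and
\[
\sum_i\lambda_i\ge n+t\Big(\sum_i\sigma_i-\eps n\Big)\ge\|y\|_1 .
\]
Bounded curvature gives $f_{ij}(xe^u)-f_{ij}(x)=z_{ij}(x)(u+O(u^2))$ for $|u|\le1$. Also, $\sigma_i$ is the fraction of $\sum_jz_{ij}(\bar x_j)$ that comes from $W$. Hence
\[
U_i(y/\lambda_i)-U_i(\bar x)=\big(t\sigma_i-(\lambda_i-1)+O(t^2)\big)\sum_jz_{ij}(\bar x_j)\ge\frac{t\eps}4\sum_jz_{ij}(\bar x_j).
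\]
Since $f_{ij}=O(z_{ij})$, we get $U_i(y/\lambda_i)\ge(1+3\delta)U_i(\bar x)$ for some $\delta=\Theta(\eps^2)$ with $\delta<1$.

Take $R=\lceil2M(1+1/\delta)\rceil$. On the items that $i$ values, $\bar x$ is the average of the bundles $x^{i\ell}$. By concavity, the copies of $i$ have average utility at most $U_i(\bar x)$. Utilities are non-negative, so each of the $2M$ worst-off copies has utility at most
\[
\frac R{R-2M}\,U_i(\bar x)\le(1+\delta)U_i(\bar x).
\]
Form a coalition containing $M\lambda_i$ of these copies for every $i$. Its budget is at least $M\|y\|_1$. For each $j$, it divides $My_j$ evenly among the items $(j,\pi)$ such that $\pi(i)$ is a chosen copy for all $i\in N_j$. Each chosen copy of $i$ then has utility $U_i(y/\lambda_i)>(1+\delta)^2U_i(\bar x)$. So the coalition blocks $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:rad}]
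For $b>4=\beta(0)$, build $\mathcal E$ with $a=0$. Apply Lemmas~\ref{lem:core} and~\ref{lem:decode} with $\eps=c/n$. Any allocation in the $(1+\delta)$-core of $\mathcal E^R$ then solves the \textsc{Pure-Circuit} instance, and $\delta$ is inverse polynomial. In particular, any $\delta$-equilibrium of $\mathcal E^R$ does. With a small constant $\eps$, the numbers $\delta$ and $R$ are constants, and at most a $\delta_0$ fraction of the gates fail.
\end{proof}

\section{Conclusion}

The non-satiation condition of~\cite{FGM} is a curvature bound of $1$. The right bound is $4$: it needs no separability, and beyond it both the Lindahl equilibrium and the core are PPAD-hard. For separable utilities, the function $\beta$ decides the complexity of approximating the equilibrium for every interval of curvatures.

One gap remains within the tractable region. When $a>0$ and $b=\beta(a)$, including $b=\infty$, our running time is polynomial in $1/\eps$. We do not know whether it can be made polynomial in $\log(1/\eps)$. Beyond curvature $4$, we have not determined the best factor to which the core can be efficiently approximated.

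\end{document}
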